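\documentclass[oneside,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{aspt}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PE}{\mathcal{P}(E)}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PP}{\mathsf{\Pi}}
\newcommand{\BL}{{\rm BL}}
\newcommand{\TV}{{\rm TV}}

\begin{document}

\title[Time Average Consistency of Particle Filters]{Time Average
Consistency of Particle Filters: \\ A Short Proof and Two Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of van Handel's theorem that, for an
ergodic signal with nondegenerate observations, a tight particle
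approximation converges to the nonlinear filter uniformly in time average.
The filter stability theory behind the original proof is replaced by the
equality case of Jensen's inequality for the Hellinger affinity. The main
theorem of the same paper asserts that tightness follows from geometric
ergodicity and either of two conditions on the observations. We show that
this assertion is false in both cases, and prove it under an additional
drift condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\ge0}$ be a Markov chain, the signal, which is seen only
through conditionally independent observations $(Y_k)_{k\ge0}$. The
\emph{nonlinear filter} $\pi_k$ is the conditional law of $X_k$ given
$Y_0,\ldots,Y_k$. It can rarely be computed, and in practice it is replaced
by the weighted sample $\pi_k^N$ of $N$ particles that the bootstrap
algorithm \cite{GSS93} produces. At a fixed time the error vanishes as
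$N\to\infty$. To understand whether errors build up over long periods, van
Handel \cite{vH09b} studied the property
\begin{equation}
\label{eq:cons}
	\lim_{N\to\infty}\,\sup_{T\ge1}\,\E\left[\frac1T\sum_{k=1}^T
	\|\pi_k^N-\pi_k\|_\BL\right]=0,
\end{equation}
where $\|\cdot\|_\BL$ is the dual bounded-Lipschitz norm.

That paper has two parts. The first (theorem 2.2 and corollary 3.3 there)
derives \eqref{eq:cons} from ergodicity of the signal, nondegeneracy of the
observations, and tightness of the particle system. The second (theorem 4.3
there, designated the main result) removes the tightness hypothesis for
geometrically ergodic signals with either bounded or strongly unbounded
observations.\footnote{All statements and numbering from \cite{vH09b} refer
to the arXiv text. We have not compared it with the journal version.}

The aim of this paper is to prove as much of this as is true, as simply as
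possible. The outcome is as follows.
\begin{enumerate}
\item We prove the first part at full strength, without using any result
from filter stability theory (theorem \ref{thm:approx} and corollary
\ref{cor:boot}).
\item We do not prove the second part as stated, because \emph{it is false}
under each of its two sets of hypotheses (theorem \ref{thm:counter}).
\item We prove the second part under one additional drift inequality
(theorem \ref{thm:repair}).
\end{enumerate}

\subsection{An example}

The reason for the failure is easy to describe informally. Let the signal be
a random walk on $\{0,1,2,\ldots\}$ that steps up with probability $0.1$ and
otherwise steps down, or stays put if it is at the origin. At each time we
are told, with a little noise, whether the walk has just stepped down. The
walk spends most of its time at the origin, so the answer is usually no.

Now suppose that, by bad luck, all particles are far from the origin. The
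only way for such a particle to agree with the answer no is to step up.
Resampling therefore favors the particles that stepped up, and the whole
cloud moves away from the origin. The exact filter recovers from such an
episode because it always keeps some mass near the origin, but a finite
sample does not. The bad luck is very unlikely when $N$ is large, yet on an
infinite horizon it is certain to occur. Section \ref{sec:tight} makes this
precise.

\subsection{Previous work}

Error bounds that are uniform in time go back to Del Moral and Guionnet
\cite{DmG01}, who assume a strong mixing condition. Noncompact models are
treated in \cite{Whi13,DMO14}, which bound the asymptotic variance, and in
\cite{DmG26}, which gives high-probability bounds when the likelihood
confines the filter. Particle approximations are known to diverge in some
models with a transient signal \cite{CDM25}. In our counterexamples the
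signal is geometrically ergodic and the observations are generated by the
model.

The closest work is \cite{vH09b} itself. Following Kushner and Huang
\cite{KH86} and Budhiraja and Kushner \cite{BK01}, it identifies limits of
occupation measures with an invariant measure of the signal--filter pair. We
keep this scheme, as well as the use of the mean square error to compare two
filters. The difficult step in \cite{vH09b} is delegated to two results of
\cite{vH09a}: stability of the filter in total variation, and an exchange of
intersection and supremum of $\sigma$-fields. These rest on the ergodic
theory of Markov chains in random environments; see \cite{TvH12,TvH14} for
later developments.

We replace both results by lemma \ref{lem:aff}, whose proof takes half a
page. It says that the expected squared Hellinger affinity between a correct
and an incorrect filter increases \emph{strictly} unless they coincide. Two
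stationary filters must therefore be equal, and nothing more is needed.

The non-strict inequality is the commutative case of Rouchon's theorem that
fidelity is a submartingale for quantum filters \cite{Rou11}, which enters
the stability analysis of finite dimensional quantum filters in
\cite{ABP21,ABBP25}. Relative entropy was used as a Lyapunov function for
the filter in \cite{COC99}. For finite state and observation spaces, Mehta
\cite{Meh26} recently proved filter stability by an invariance principle for
a variance, which plays a role similar to that of our lemma. Describing
invariant measures by conditioning on the infinite past is due to Kunita
\cite{Kun71}. To our knowledge, the strict inequality on a general state
space, its use here, and the counterexamples are new.

\subsection{Organization of the paper}

Section \ref{sec:general} states the affinity lemma and the general
approximation theorem, and section \ref{sec:boot} specializes to the
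bootstrap filter. Section \ref{sec:tight} contains the counterexamples and
the corrected tightness theorem. Two standard facts on weak convergence are
proved in appendix \ref{app:weak}, and all other proofs are in appendix
\ref{app:proofs}.

\section{The Approximation Theorem}
\label{sec:general}

\subsection{The model and its filter}

Let $E$ and $F$ be Polish spaces. We give the set $\PE$ of probability
measures on $E$ the weak topology, and write $\nu(f)=\int f\,d\nu$. The
distance $\|\nu-\nu'\|_\TV$ is the supremum of $|\nu(f)-\nu'(f)|$ over
measurable $f$ with $|f|\le1$. Restricting to those $f$ that are also
$1$-Lipschitz gives $\|\nu-\nu'\|_\BL$, which metrizes $\PE$ and is at most
$2$.

The signal is a Markov chain on $E$ with transition kernel $P$ and initial
law $\mu$. Given the signal, the $Y_k$ are independent with laws
$\Phi(X_k,\cdot)$ on $F$. Our assumptions are those of \cite{vH09b}.

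\begin{aspt}[Nondegeneracy]
\label{as:nondeg}
We have $\Phi(x,dy)=\Upsilon(x,y)\,\varphi(dy)$ for a $\sigma$-finite measure
$\varphi$ and a measurable function $\Upsilon$ with values in $(0,\infty)$.
\end{aspt}

\begin{aspt}[Ergodicity]
\label{as:erg}
The kernel $P$ has an invariant law $\lambda$, and
$\|\nu P^k-\lambda\|_\TV\to0$ for all $\nu\in\PE$.
\end{aspt}

Define the Bayes update
$$
	\U(y,\nu)(dx)=\frac{\Upsilon(x,y)\,\nu(dx)}{\int\Upsilon(z,y)\,\nu(dz)}.
$$
The denominator is finite for $\varphi$-a.e.\ $y$, and we put $\U(y,\nu)=\nu$
for the remaining $y$. The filter is given by $\pi_0=\U(Y_0,\mu)$ and
$\pi_k=\U(Y_k,\pi_{k-1}P)$. Hence $(X_k,\pi_k)_{k\ge0}$ is a Markov chain.
Its transition kernel $\PP$ and initial law $M$ act on a bounded measurable
function $G$ by
\begin{equation}
\label{eq:kernel}
	\PP G(x,\nu)=\int\bar G(x',\nu P)\,P(x,dx'),\qquad
	M(G)=\int\bar G(x,\mu)\,\mu(dx),
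\end{equation}
where $\bar G(x,\nu)=\int G(x,\U(y,\nu))\,\Upsilon(x,y)\,\varphi(dy)$.

\subsection{Affinity and unique ergodicity}

The \emph{Hellinger affinity} of $\alpha,\beta\in\PE$ is
$$
	A(\alpha,\beta)=\int\sqrt{\frac{d\alpha}{dm}\,\frac{d\beta}{dm}}\;dm
	\in[0,1],
$$
where $m$ is any measure dominating both. It is a measurable function of
$(\alpha,\beta)$: by martingale convergence, it is the limit of
$\sum_B\sqrt{\alpha(B)\beta(B)}$ along a refining sequence of finite
partitions that generates the Borel sets.

For $\alpha\in\PE$, let $\Q_\alpha$ be the law of
$(X_0,X_1,Y_1,X_2,Y_2,\ldots)$ when $X_0\sim\alpha$, and let $\E_\alpha$ be
the corresponding expectation. Put $\alpha_0=\alpha$ and
$\alpha_n=\U(Y_n,\alpha_{n-1}P)$, so that
$\alpha_n=\Q_\alpha(X_n\in\cdot\,|Y_1,\ldots,Y_n)$. Define $\beta_n$ from
$\beta$ in the same way, using the same observations, and set
$$
	H_n(\alpha,\beta)=\E_\alpha\big[A(\alpha_n,\beta_n)^2\big].
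$$

\begin{lem}
\label{lem:aff}
Under assumptions \ref{as:nondeg} and \ref{as:erg}, we have
$H_n(\alpha,\beta)\ge A(\alpha,\beta)^2$ for all $n\ge1$. If
$\alpha\ne\beta$, the inequality is strict for all sufficiently large $n$.
\end{lem}

The proof is in appendix \ref{app:aff}. A bounded quantity cannot increase
on average along a stationary process, and this gives the following result,
proved in appendix \ref{app:unique}.

\begin{prop}
\label{prop:unique}
Under assumptions \ref{as:nondeg} and \ref{as:erg}, the kernel $\PP$ has at
most one invariant law.
\end{prop}

\subsection{Approximate filters}

An approximate filter may use the observations and some independent
randomness. Write $\mathcal{F}_k^Y=\sigma\{Y_0,\ldots,Y_k\}$.

\begin{aspt}[Approximation]
\label{as:approx}
For each $N$, the random measure $\pi_k^N$ is
$\mathcal{F}_k^Y\vee\mathcal{G}$-measurable, where the $\sigma$-field
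$\mathcal{G}$ is independent of the signal and observations. Moreover,
$(X_k,\pi_k^N)_{k\ge0}$ is a Markov chain with kernel $\PP_N$ and initial law
$M_N$.
\end{aspt}

We say that \emph{one step convergence} holds if $M_N\Rightarrow M$ and
\begin{equation}
\label{eq:onestep}
	\PP_NG(z_N)\to\PP G(z)\quad\mbox{whenever }z_N\to z\mbox{ in }
	E\times\PE\mbox{ and }G\in C_b(E\times\PE).
\end{equation}
We call the approximation \emph{tight} if, for every nondecreasing sequence
$T_N\to\infty$, the measures
$$
	\Xi_N=\frac1{T_N}\sum_{k=1}^{T_N}\E\pi_k^N,\qquad N\ge1,
$$
form a tight family in $\PE$.

\begin{thm}
\label{thm:approx}
Let assumptions \ref{as:nondeg}--\ref{as:approx} and one step convergence
hold. Then \eqref{eq:cons} holds if and only if the approximation is tight.
\end{thm}

The ``if'' part is \cite[theorem 2.2]{vH09b}, and the converse is immediate.
The proof is in appendix \ref{app:approx}.

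\section{The Bootstrap Filter}
\label{sec:boot}

The bootstrap algorithm starts from independent samples
$x_0^1,\ldots,x_0^N$ from $\mu$, and repeats the following steps for
$k=0,1,2,\ldots$
\begin{enumerate}
\item \emph{Weighting.} Put $\pi_{k-}^N=\frac1N\sum_i\delta_{x_k^i}$ and
$\pi_k^N=\U(Y_k,\pi_{k-}^N)$.
\item \emph{Resampling.} Draw $\tilde x_k^1,\ldots,\tilde x_k^N$
independently from $\pi_k^N$.
\item \emph{Moving.} Draw $x_{k+1}^i$ from $P(\tilde x_k^i,\cdot)$,
independently for each $i$.
\end{enumerate}
The draws are made with auxiliary random variables independent of the signal
and observations, so assumption \ref{as:approx} holds. The formulas for
$\PP_N$ and $M_N$ are obtained from \eqref{eq:kernel} by replacing the second
argument of $\bar G$ by the empirical measure of $N$ independent samples from
it, and taking the expectation.

\begin{aspt}[Continuity]
\label{as:cont}
The kernel $P$ is Feller, and $\Upsilon(\cdot,y)\in C_b(E)$ for each $y\in F$.
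\end{aspt}

\begin{prop}
\label{prop:boot}
Under assumptions \ref{as:nondeg} and \ref{as:cont}, one step convergence
holds for the bootstrap filter.
\end{prop}

This is proved in appendix \ref{app:boot}. Combining it with theorem
\ref{thm:approx}, we obtain \cite[corollary 3.3]{vH09b} and its converse.

\begin{cor}
\label{cor:boot}
Under assumptions \ref{as:nondeg}, \ref{as:erg} and \ref{as:cont}, the
bootstrap filter satisfies \eqref{eq:cons} if and only if it is tight. In
particular, \eqref{eq:cons} holds when $E$ is compact.
\end{cor}

\section{Tightness}
\label{sec:tight}

As in \cite{vH09b}, the signal is called \emph{geometrically ergodic} with
respect to $V:E\to[1,\infty)$ if the sets $\{V\le r\}$ are compact and there
are an invariant law $\lambda$ and constants $C<\infty$, $\zeta<1$ with
$$
	\sup_{|f|\le V}|P^kf(x)-\lambda(f)|\le C\,V(x)\,\zeta^k
	\quad\mbox{for all }x\in E,\ k\ge0.
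$$
This implies assumption \ref{as:erg}. The assertion of
\cite[theorem 4.3]{vH09b} is that either of the next two assumptions implies
\eqref{eq:cons} for the bootstrap filter.

\subsection{Case I: bounded observations}

Here the likelihood is bounded above and below uniformly in the state.

\begin{aspt}[Case I]
\label{as:I}
Assumptions \ref{as:nondeg} and \ref{as:cont} hold, the signal is
geometrically ergodic with respect to $V$, and $\mu(V)<\infty$. There are
functions $u_\pm:F\to(0,\infty)$ such that
$u_-(y)\le\Upsilon(x,y)\le u_+(y)$ for all $x,y$, and
$$
	c_{\rm I}:=\int\frac{u_+^2}{u_-}\,d\varphi<\infty.
$$
\end{aspt}

\subsection{Case II: strongly unbounded observations}

Here the observation function grows like a power of $V$.

\begin{aspt}[Case II]
\label{as:II}
The kernel $P$ is Feller, the signal is geometrically ergodic with respect to
$V$, and $\mu(V)<\infty$. The observations are
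$Y_k=h(X_k)+\sigma(X_k)\xi_k\in\mathbb{R}^d$, with $(\xi_k)$ i.i.d.\ and
independent of the signal, and the following hold.
\begin{enumerate}
\item $h$ and $\sigma$ are continuous, and
$\varepsilon\|v\|\le\|\sigma(x)v\|\le\varepsilon^{-1}\|v\|$ for some
$\varepsilon>0$ and all $x,v$.
\item $\xi_k$ has a bounded continuous density $q_\xi$ with
$a_1q(|z|)\le q_\xi(z)\le a_2q(|z|)$, where $a_1,a_2>0$, the function $q$ is
positive and nonincreasing, and $|\cdot|$ is a norm.
\item $b_1\|h\|^p+b_2\le V\le b_3\|h\|^p+b_4$ and $\E\|\xi_k\|^p<\infty$,
for some $p,b_1,b_3>0$ and $b_2,b_4\in\mathbb{R}$.
\end{enumerate}
\end{aspt}

In this case assumptions \ref{as:nondeg} and \ref{as:cont} hold with
$\varphi$ the Lebesgue measure and
$\Upsilon(x,y)=|\det\sigma(x)|^{-1}q_\xi(\sigma(x)^{-1}(y-h(x)))$. We choose
$\kappa$ so that $\kappa^{-1}\|v\|\le|v|\le\kappa\|v\|$ for all $v$, and put
$$
	c_{\rm II}:=\frac{a_2b_3}{a_1b_1}\,
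	\frac{\kappa^{2p}}{\varepsilon^{2p+2d}}.
$$

\subsection{Counterexamples}

Let $E=\{0,1,2,\ldots\}\times\{0,1\}$ with the metric $|n-n'|+|s-s'|$. We
call $n$ the \emph{level} of the state $(n,s)$. The mark $s$ records whether
the last step was downward. The signal starts at $(0,0)$ and moves by
$$
	(n,s)\longrightarrow
	\begin{cases}
	(n+1,0) & \mbox{with probability }0.1,\\
	(n-1,1) & \mbox{with probability }0.9,\mbox{ if }n\ge1,\\
	(0,0) & \mbox{with probability }0.9,\mbox{ if }n=0.
	\end{cases}
$$
The observations are $Y_k=h(X_k)+\xi_k$ with i.i.d.\ standard Gaussian
$\xi_k$, where
$$
	h(n,s)=6s\quad\mbox{(model I)},\qquad\qquad
	h(n,s)=3^{n+3s}\quad\mbox{(model II)}.
$$

\begin{thm}
\label{thm:counter}
Model I satisfies assumption \ref{as:I}, and model II satisfies assumption
\ref{as:II}. In both models, for every sufficiently large $N$, the lowest
level occupied by a particle tends to infinity almost surely as
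$k\to\infty$, and
$$
	\lim_{T\to\infty}\E\left[\frac1T\sum_{k=1}^T
	\|\pi_k^N-\pi_k\|_\BL\right]=2.
$$
In particular, \eqref{eq:cons} fails.
\end{thm}

The proof is in appendix \ref{app:counter}.

\begin{rem}
The error in \cite{vH09b} is in the proof of lemma B.10. There the moments
$m_k=\E\pi_{k-}^N(V)$ are shown to satisfy an inequality of the form
$m_k\le C+c\sum_{\ell=1}^k\zeta^{k-\ell+1}m_{\ell-1}$, and a discrete
Gr\"onwall lemma is invoked to bound them. That lemma requires coefficients
that do not depend on $k$. The solution of the corresponding equality grows
like $\{\zeta(1+c)\}^k$ when $\zeta(1+c)>1$. The first part of \cite{vH09b}
is not affected.
\end{rem}

\subsection{A corrected theorem}

The assertion becomes true if the signal contracts $V$ more strongly than the
weighting step can expand it.

\begin{thm}
\label{thm:repair}
Let assumption \ref{as:I} hold and put $c=c_{\rm I}$, or let assumption
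\ref{as:II} hold and put $c=c_{\rm II}$. Suppose in addition that
\begin{equation}
\label{eq:drift}
	PV\le\gamma V+b\quad\mbox{for constants }b<\infty\mbox{ and }
	0\le\gamma<1\mbox{ with }\gamma c<1.
\end{equation}
Then the bootstrap filter satisfies $\sup_{k,N}\E\pi_k^N(V)<\infty$, and
\eqref{eq:cons} holds.
\end{thm}

The proof is in appendix \ref{app:repair}. The requirement $\gamma c<1$
cannot simply be dropped, as both counterexamples satisfy
$PV\le0.6\,V+0.6$.

\begin{rem}
Consider the signal $X_k=aX_{k-1}+\eta_k$ with $|a|<1$, $X_0=0$ and standard
Gaussian $\eta_k$. For $V(x)=e^{|x|}$ we have $PV(x)\le Ce^{|ax|}$, so
$\gamma$ can be taken arbitrarily small. The theorem then covers all
observations that meet the conditions of case I. For $Y_k=X_k+\xi_k$ with
standard Gaussian $\xi_k$, the choice $V(x)=1+x^2$ gives $c_{\rm II}=1$ and
$\gamma=a^2$. Thus the motivating example of \cite{vH09b} is covered too.
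\end{rem}

\appendix

\section{Two Facts on Weak Convergence}
\label{app:weak}

We use freely that a family of laws on a product space is tight when its
marginals are, and that weak convergence in $\PE$ is determined by a
countable subset of $C_b(E)$.

\begin{lem}
\label{lem:cc}
If \eqref{eq:onestep} holds, then $\PP$ is Feller, and
$\theta_j\PP_{N_j}\Rightarrow\theta\PP$ whenever $\theta_j\Rightarrow\theta$
and $N_j$ is strictly increasing.
\end{lem}

\begin{proof}
Property \eqref{eq:onestep} passes to subsequences, since we may put $z_N=z$
at the missing indices. Given $z_j\to z$, choose a strictly increasing
sequence $N_j'$ with $|\PP_{N_j'}G(z_j)-\PP G(z_j)|<1/j$. Then
$\PP G(z_j)\to\PP G(z)$, so $\PP$ is Feller. For the second claim, use
Skorokhod's representation of $\theta_j\Rightarrow\theta$ and bounded
convergence.
\end{proof}

\begin{lem}
\label{lem:bary}
If $(\varrho_j)$ are random elements of $\PE$ and the measures $\E\varrho_j$
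are tight, then the laws of the $\varrho_j$ are tight.
\end{lem}

\begin{proof}
Given $\delta>0$, take compact sets $K_i$ with
$\E\varrho_j(K_i^c)\le\delta4^{-i}$ for all $i,j\ge1$. The set
$\{\nu:\nu(K_i^c)\le2^{-i}\mbox{ for all }i\}$ is compact by Prokhorov's
theorem. By Markov's inequality, it contains $\varrho_j$ with probability at
least $1-\delta$.
\end{proof}

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:aff}}
\label{app:aff}

Let $m=(\alpha+\beta)/2$ and $a=d\alpha/dm\in[0,2]$. Then $\Q_\alpha$ and
$\Q_\beta$ have densities $a(X_0)$ and $2-a(X_0)$ with respect to $\Q_m$.
Write $Y=(Y_1,\ldots,Y_n)$ and
$$
	Z=z(X_n,Y)=\E_m[a(X_0)|X_n,Y],\qquad L=\E_m[a(X_0)|Y].
$$
By assumption \ref{as:nondeg}, the laws of $Y$ under $\Q_\alpha$, $\Q_\beta$
and $\Q_m$ are equivalent, so $0<L<2$ a.s. By the Bayes formula, $\alpha_n$
and $\beta_n$ have densities $z(\cdot,Y)/L$ and $(2-z(\cdot,Y))/(2-L)$ with
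respect to $\Q_m(X_n\in\cdot\,|Y)$. In terms of the strictly concave function
$\psi(t)=\sqrt{t(2-t)}$, this gives
$$
	A(\alpha_n,\beta_n)=\frac{\E_m[\psi(Z)|Y]}{\psi(L)}.
$$
Now apply Jensen's inequality and then the Cauchy--Schwarz inequality:
\begin{align*}
	A(\alpha,\beta)=\E_m[\psi(a(X_0))]
	&\le\E_m[\psi(Z)]=\E_m[\psi(L)\,A(\alpha_n,\beta_n)]\\
	&\le\E_m[L\,A(\alpha_n,\beta_n)^2]^{1/2}\,\E_m[2-L]^{1/2}
	=H_n(\alpha,\beta)^{1/2}.
\end{align*}

Suppose that $\alpha\ne\beta$ and that equality holds for some $n$. Strict
concavity forces $a(X_0)=z(X_n,Y)$, $\Q_m$-a.s. Since $\Upsilon>0$, the law
of $(X_0,X_n,Y)$ under $\Q_m$ is equivalent to
$m(dx)\,P^n(x,dx')\,\varphi^{\otimes n}(dy)$. By Fubini's theorem we can
therefore fix one $y\in F^n$ such that
$$
	a(x)=z(x',y)\quad\mbox{for }m(dx)\,P^n(x,dx')\mbox{-a.e.\ }(x,x').
$$
Let $B=\{a>1\}$. As $m(a)=1$ and $a$ is not a.e.\ equal to $1$, we have
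$0<m(B)<1$. The set $\{x':z(x',y)>1\}$ has probability one under
$m(\cdot\,|B)P^n$ and probability zero under $m(\cdot\,|B^c)P^n$. Both
measures tend to $\lambda$ in total variation by assumption \ref{as:erg}, so
this is impossible for large $n$. \qed

\subsection{Proof of Proposition \ref{prop:unique}}
\label{app:unique}

Let $\Lambda$ be $\PP$-invariant. Then there is a stationary Markov chain
$(X_k,Y_k,\nu_k)_{k\in\mathbb{Z}}$ with $(X_k,\nu_k)\sim\Lambda$, in which
$X_k$ is drawn from $P(X_{k-1},\cdot)$, then $Y_k$ is drawn from
$\Phi(X_k,\cdot)$, and $\nu_k=\U(Y_k,\nu_{k-1}P)$. The first marginal of
$\Lambda$ is $P$-invariant, and so equals $\lambda$. Hence the law of
$(X_k,Y_k)_{k\in\mathbb{Z}}$ does not depend on $\Lambda$. Put
$\mathcal{H}_k=\sigma\{Y_j,\nu_j:j\le k\}$ and
$$
	\rho_k=\Prob(X_k\in\cdot\,|\mathcal{H}_k),\qquad
	\bar\pi_k=\Prob(X_k\in\cdot\,|Y_j:j\le k).
$$
By the Markov property, the conditional law of $(X_0,X_1,Y_1,\ldots)$ given
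$\mathcal{H}_0$ is $\Q_{\rho_0}$. Since
$\mathcal{H}_n=\mathcal{H}_0\vee\sigma\{Y_1,\ldots,Y_n\}$ up to null sets, it
follows that $\rho_n$ is obtained from $\rho_0$ by the filtering recursion.
For the same reason, $\bar\pi_n$ is obtained from $\bar\pi_0$ by that
recursion.

Let $\eta$ denote either of the processes $\nu$ and $\bar\pi$. The pair
$(\rho_k,\eta_k)$ is stationary, and $\eta_0$ is $\mathcal{H}_0$-measurable.
Thus for every $n\ge1$
$$
	\E[A(\rho_0,\eta_0)^2]=\E[A(\rho_n,\eta_n)^2]=\E[H_n(\rho_0,\eta_0)].
$$
By the first part of lemma \ref{lem:aff}, almost surely
$H_n(\rho_0,\eta_0)=A(\rho_0,\eta_0)^2$ for all $n$. By the second part,
$\eta_0=\rho_0$ a.s. Consequently $\nu_0=\rho_0=\bar\pi_0$, and $\Lambda$ is
the law of $(X_0,\bar\pi_0)$, which does not depend on $\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm:approx}}
\label{app:approx}

Recall that $\E\pi_k=\mu P^k\to\lambda$. If \eqref{eq:cons} holds, then
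$\|\Xi_N-T_N^{-1}\sum_{k=1}^{T_N}\mu P^k\|_\BL\to0$. Hence
$\Xi_N\Rightarrow\lambda$, and the approximation is tight.

Conversely, suppose that the approximation is tight and \eqref{eq:cons}
fails. Then there are $N_j\uparrow\infty$ and $T_j\ge1$ such that
\begin{equation}
\label{eq:contra}
	\inf_j\int\|\alpha-\beta\|_\BL\,\Gamma_j(d\alpha,d\beta)>0,\qquad
	\Gamma_j:=\frac1{T_j}\sum_{k=1}^{T_j}\mathrm{Law}(\pi_k,\pi_k^{N_j}).
\end{equation}
Passing to a subsequence, we may assume that $T_j$ is constant or increases
to infinity. The averaged laws of $(X_k,\pi_k^{N_j})$ and of $(X_k,\pi_k)$
are
$$
	\Lambda_j=\frac1{T_j}\sum_{k=1}^{T_j}M_{N_j}\PP_{N_j}^k,\qquad
	\Lambda_j'=\frac1{T_j}\sum_{k=1}^{T_j}M\PP^k.
$$

We claim that \emph{$\Lambda_j$ and $\Lambda_j'$ converge to the same limit}.
For constant $T_j$ this follows by iterating lemma \ref{lem:cc}. Let
$T_j\uparrow\infty$. The first marginal of $\Lambda_j$ tends to $\lambda$.
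The second marginals are tight by lemma \ref{lem:bary} and the tightness
hypothesis, applied to the sequence that equals $T_j$ for
$N_j\le N<N_{j+1}$. Since
$\|\Lambda_j\PP_{N_j}-\Lambda_j\|_\TV\le2/T_j$, lemma \ref{lem:cc} shows that
every limit point of the tight sequence $\Lambda_j$ is $\PP$-invariant. The
same argument applies to $\Lambda_j'$, because $\PP$ is Feller and
$\E\pi_k\to\lambda$. The claim now follows from proposition
\ref{prop:unique}.

In particular, the marginals of $\Gamma_j$ converge, so
$\Gamma_j\Rightarrow\Gamma$ along a subsequence. Fix $f\in C_b(E)$ and let
$G(x,\nu)=(f(x)-\nu(f))^2$. By assumption \ref{as:approx}, $\pi_k(f)$ is the
orthogonal projection of $f(X_k)$ onto
$L^2(\mathcal{F}_k^Y\vee\mathcal{G})$, and $\pi_k^N(f)$ lies in this space.
Pythagoras' theorem gives
$$
	\int(\alpha(f)-\beta(f))^2\,\Gamma_j(d\alpha,d\beta)
	=\Lambda_j(G)-\Lambda_j'(G)\to0.
$$
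Thus $\alpha(f)=\beta(f)$ for $\Gamma$-a.e.\ $(\alpha,\beta)$. Letting $f$
run through a countable determining set, we see that $\Gamma$ is concentrated
on the diagonal. As $\|\alpha-\beta\|_\BL$ is bounded and continuous, this
contradicts \eqref{eq:contra}. \qed

\subsection{Proof of Proposition \ref{prop:boot}}
\label{app:boot}

Let $G\in C_b(E\times\PE)$, $x_N\to x$ and $\nu_N\Rightarrow\nu$. By
assumption \ref{as:cont}, $\U(y,\nu_N)\Rightarrow\U(y,\nu)$ for every $y$.
The probability densities $\Upsilon(x_N,\cdot)$ converge to
$\Upsilon(x,\cdot)$ pointwise, and hence in $L^1(\varphi)$ by Scheff\'e's
lemma. Therefore $\bar G$ is bounded and continuous.

Let $X_N'\sim P(x_N,\cdot)$ and, independently, let $\varrho_N$ be the
empirical measure of $N$ independent samples from $\nu_NP$. For
$f\in C_b(E)$, the variable $\varrho_N(f)$ has mean $\nu_N(Pf)\to\nu(Pf)$ and
variance at most $\|f\|_\infty^2/N$. So $\varrho_N\to\nu P$ in probability,
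while $P(x_N,\cdot)\Rightarrow P(x,\cdot)$. It follows that
$$
	\PP_NG(x_N,\nu_N)=\E[\bar G(X_N',\varrho_N)]\to\PP G(x,\nu).
$$
Replacing both $P(x_N,\cdot)$ and $\nu_NP$ by $\mu$ gives $M_N(G)\to M(G)$.
\qed

\subsection{Proof of Theorem \ref{thm:counter}}
\label{app:counter}

We first check the assumptions. The function $V(n,s)=3^n$ has finite level
sets and satisfies $PV=0.6\,V+0.6\,I_{\{n=0\}}$. An irreducible aperiodic
chain on a countable space with $PV\le\gamma V+bI_K$, where $\gamma<1$ and
$K$ is finite, is geometrically ergodic with respect to $V$
\cite[theorem 16.0.1]{MT93}. All continuity requirements are trivial because
$E$ is discrete. In model I, take $\varphi=N(0,1)$,
$\Upsilon(x,y)=e^{yh(x)-h(x)^2/2}$ and $u_\pm(y)=e^{\pm(6|y|+18)}$. In model
II, take $\sigma=1$, $q(v)=e^{-v^2/2}$ and $p=1$, and note that
$h/27\le V\le h$.

Let $S_k$ be the level of $X_k$, and let $n_k^i$ be the level of the
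resampled particle $\tilde x_k^i$. Let $\mathcal{F}_k$ be generated by the
signal, observations and particles up to and including the resampling at time
$k$. Define
$$
	W_k=9^{S_k}\cdot\frac1N\sum_{i=1}^N3^{-n_k^i},
$$
except that in model II we put $W_k=1$ when $n_k^1,\ldots,n_k^N$ are not all
equal.

\begin{lem}
\label{lem:super}
In both models, for every sufficiently large $N$ there is $\delta\in(0,1)$
such that $\E[W_{k+1}|\mathcal{F}_k]\le0.95\,W_k$ on $\{W_k<\delta\}$ for all
$k$.
\end{lem}

\begin{proof}
\emph{Model I.} Take $\delta=1/N$. On $\{W_k<\delta\}$ no resampled particle
is at level $0$. The next steps $e_i=\pm1$ of the particles are then i.i.d.\
and independent of $\mathcal{F}_k$, $X_{k+1}$ and $Y_{k+1}$. The normalized
weight $w_i$ of particle $i$ at time $k+1$ is proportional to $1$ if $e_i=1$,
and to $t=e^{6Y_{k+1}-18}$ if $e_i=-1$. Let $r(s)$ be the expectation of
$\sum_iw_i3^{-e_i}$ given that the mark of $X_{k+1}$ is $s$. By symmetry,
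each term of this sum contributes $r(s)/N$. Averaging over the resampling
step, we get
$$
	\E[W_{k+1}|\mathcal{F}_k,X_{k+1}]
	=9^{S_{k+1}}\sum_i3^{-n_k^i}\,\frac{r(s)}N
	=9^{S_{k+1}-S_k}\,r(s)\,W_k,
$$
where $s$ is the mark of $X_{k+1}$.

Clearly $r(1)\le3$. For $s=0$ we have $t=e^{6\xi-18}$ with $\xi$ standard
Gaussian. As $N\to\infty$, the total weight of the particles that step down
tends to $9t/(1+9t)\le\frac32\sqrt t$, by the law of large numbers. Since
$\E\sqrt t=e^{-9/2}$, bounded convergence gives
$$
	\limsup_{N\to\infty}r(0)\le\tfrac13+\tfrac83\cdot\tfrac32\,e^{-9/2}
	<\tfrac12.
$$
So $r(0)\le\frac12$ for large $N$. According as the signal steps up, stays
put or steps down, the factor $9^{S_{k+1}-S_k}r(s)$ is at most $\frac92$,
$\frac12$ or $\frac13$. Therefore
$\E[W_{k+1}|\mathcal{F}_k]\le(0.1\cdot\frac92+0.9\cdot\frac12)W_k=0.9\,W_k$.

\emph{Model II.} Let $\delta\le1/27$. On $\{W_k<\delta\}$ all resampled
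particles have the same level $\ell$, with $\ell>2S_k+3$ and
$3^{-\ell}\le W_k$. A particle that steps up has $h=3^{\ell+1}$, and one that
steps down has $h=3^{\ell+2}$. The signal has
$h(X_{k+1})\le3^{S_k+2}\le3^\ell$, so
$$
	\Prob(Y_{k+1}>3^{\ell+1}|\mathcal{F}_k)\le\Prob(\xi>2\cdot3^\ell)
	\le e^{-2\cdot9^\ell}.
$$
When $Y_{k+1}\le3^{\ell+1}$, the ratio of the weight of a down step to that
of an up step is at most
$\exp(-\frac12(3^{\ell+2}-3^{\ell+1})^2)=e^{-18\cdot9^\ell}$. Let $D$ be the
event that some particle steps up and yet a particle that steps down is
resampled. A union bound gives
$$
	\Prob(D|\mathcal{F}_k)\le(N^2+1)\,e^{-2\cdot9^\ell}
	\le0.05\cdot3^{-\ell}\le0.05\,W_k,
$$
where the middle inequality holds once $\delta$ is small enough, because
$3^{-\ell}<\delta$. On $D$ we have $W_{k+1}\le\max\{1,27W_k\}=1$.

Off $D$, all particles resampled at time $k+1$ have level $\ell+1$, unless no
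particle stepped up, in which case they have level $\ell-1$. The latter event
has probability $0.9^N$ and is independent of $X_{k+1}$. As
$\E[9^{S_{k+1}-S_k}|\mathcal{F}_k]\le1.8$, we obtain for $N\ge28$
\[
	\E[W_{k+1}|\mathcal{F}_k]\le
	1.8\,(\tfrac13+3\cdot0.9^N)\,W_k+0.05\,W_k\le0.95\,W_k.\qedhere
\]
\end{proof}

Fix $N$ and $\delta$ as in the lemma, and let $\Omega_0=\{W_j\to0\}$. Suppose
that $W_k\le\delta/2$, and let $\tau=\inf\{j\ge k:W_j\ge\delta\}$. By the
lemma, $W_{j\wedge\tau}$ and $0.95^{-(j\wedge\tau)}W_{j\wedge\tau}$, for
$j\ge k$, are nonnegative supermartingales. The maximal inequality for the
first gives $\Prob(\tau<\infty|\mathcal{F}_k)\le\frac12$. Convergence of the
second shows that $W_j\to0$ a.s.\ on $\{\tau=\infty\}$. Thus
$\Prob(\Omega_0|\mathcal{F}_k)\ge\frac12$ on $\{W_k\le\delta/2\}$.

Next choose an integer $J\ge1$ with $3^{-J}\le\delta/2$, and suppose that
$S_k=0$. Consider the event that, during the next $J$ steps, the signal stays
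at level $0$, every particle always steps up, and the first resampling picks
the same particle $N$ times. Since $\sum_iw_i^N\ge N^{1-N}$ for any
normalized weights, this event has conditional probability at least
$$
	\epsilon=(0.9\cdot0.1^N)^J\,N^{1-N}>0.
$$
On it, all particles at time $k+J$ share a level that is at least $J$, so
$W_{k+J}\le\delta/2$. Hence $\Prob(\Omega_0|\mathcal{F}_k)\ge\epsilon/2$ on
$\{S_k=0\}$. The signal visits level $0$ infinitely often, and
$\Prob(\Omega_0|\mathcal{F}_k)\to I_{\Omega_0}$ a.s.\ by L\'evy's zero--one
law. We conclude that $\Prob(\Omega_0)=1$.

It follows that $\min_in_k^i\to\infty$ a.s., and the same holds for the
levels of the atoms of $\pi_k^N$. The function
$f_R(n,s)=\max\{-1,\min\{1,R-n\}\}$ is $1$-Lipschitz and bounded by $1$, so
$$
	\E\|\pi_k^N-\pi_k\|_\BL\ge\mu P^k(f_R)-\E\pi_k^N(f_R)
	\xrightarrow{k\to\infty}\lambda(f_R)+1.
$$
Letting $R\to\infty$ shows that $\E\|\pi_k^N-\pi_k\|_\BL\to2$ as
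$k\to\infty$, and the time averages have the same limit. \qed

\subsection{Proof of Theorem \ref{thm:repair}}
\label{app:repair}

We have $\E\pi_{0-}^N(V)=\mu(V)$, and \eqref{eq:drift} gives
$$
	\E\pi_{(k+1)-}^N(V)=\E\pi_k^N(PV)\le\gamma\,\E\pi_k^N(V)+b.
$$
It therefore suffices to find constants $c'$ and $C$, independent of $k$ and
$N$, such that
\begin{equation}
\label{eq:update}
	\E\pi_k^N(V)\le c'\,\E\pi_{k-}^N(V)+C,\qquad\gamma c'<1.
\end{equation}
Indeed, iteration then bounds $\E\pi_k^N(V)$ uniformly in $k$ and $N$. This
implies tightness because $V$ has compact level sets, and corollary
\ref{cor:boot} applies. The two estimates below follow those of
\cite[appendix B.5]{vH09b}, with closer attention to the constant in case II.

\subsubsection{Case I}
We have $\pi_k^N(V)\le\{u_+(Y_k)/u_-(Y_k)\}\,\pi_{k-}^N(V)$. Given $X_k$ and
$\pi_{k-}^N$, the density of $Y_k$ is $\Upsilon(X_k,\cdot)\le u_+$. So
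\eqref{eq:update} holds with $c'=c_{\rm I}$ and $C=0$.

\subsubsection{Case II}
Fix $y$ and a finitely supported $\nu\in\PE$, and put
$r(x)=|\sigma(x)^{-1}(y-h(x))|$. Then
$$
	a_1\varepsilon^d\,q(r)\le\Upsilon(\cdot,y)\le
	a_2\varepsilon^{-d}\,q(r),\qquad
	\frac\varepsilon\kappa\,\|y-h\|\le r\le\frac\kappa\varepsilon\,\|y-h\|.
$$
As $q$ is nonincreasing, $\{r(x)^p-r(x')^p\}\{q(r(x))-q(r(x'))\}\le0$.
Integrating against $\nu\otimes\nu$ gives Chebyshev's inequality
$\nu(r^pq(r))\le\nu(r^p)\,\nu(q(r))$. Consequently
$$
	\U(y,\nu)(\|y-h\|^p)\le\frac{a_2}{a_1}\,
	\frac{\kappa^{2p}}{\varepsilon^{2p+2d}}\,\nu(\|y-h\|^p).
$$
Choose $\theta>1$ with $\gamma\theta^2c_{\rm II}<1$. Below, $C$ denotes
constants that do not depend on $y$ or $\nu$. Since
$(u+v)^p\le\theta u^p+Cv^p$ for $u,v\ge0$, we have
$$
	V\le\theta b_3\|y-h\|^p+C(1+\|y\|^p),\qquad
	\|y-h\|^p\le\frac\theta{b_1}\,V+C(1+\|y\|^p).
$$
Together these estimates yield
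$\U(y,\nu)(V)\le\theta^2c_{\rm II}\,\nu(V)+C(1+\|y\|^p)$. Finally,
$\sup_k\E\|Y_k\|^p<\infty$, because $\E V(X_k)\le\mu(V)+b/(1-\gamma)$ and
$\E\|\xi_k\|^p<\infty$. Taking $y=Y_k$ and $\nu=\pi_{k-}^N$ proves
\eqref{eq:update} with $c'=\theta^2c_{\rm II}$. \qed

\end{document}
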